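\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newenvironment{proofof}[1]{\par\medskip{\noindent \bf Proof of #1:}}{\qed\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname{{\bf Pr}}}
\newcommand{\dtv}{\mathrm{d_{TV}}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Large deviations meet contract design:\\ An approximation scheme for majority technologies}
\author{Claude}
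\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the combinatorial agency problem, a principal pays a team of agents whose efforts she cannot see. Effort makes an agent more likely to complete his task, and a Boolean function of the completed tasks, called the technology, decides whether the project succeeds. The principal values success at $v$ and wants the contract of largest expected profit. The approximability of this problem is known for the AND and OR technologies. We determine it for majority, with arbitrary non-identical agents.
\begin{itemize}
\item[(i)] For every $k$-out-of-$n$ technology, we find a contract that earns at least the optimal profit for the value $e^{-\epsilon}v$. The running time is polynomial in the input length and quasipolynomial in $1/\epsilon$. We make no assumption on the costs or the probabilities.
\item[(ii)] We obtain the same guarantee in quasipolynomial time for every read-once formula of such gates, whatever its depth and fan-in.
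\item[(iii)] The value has to be relaxed. At the exact value $v$, the optimal profit for majority is NP-hard to approximate within a factor $2^{L^{1-\alpha}}$, for every fixed $\alpha>0$. Here $L$ is the input length.
\end{itemize}
Payments in this model are inversely proportional to the probabilities with which agents are pivotal, and these can be exponentially small. We combine an exponential change of measure with limit theorems and moment matching to control all of them, up to a small relative error, in a dynamic program.
\end{abstract}

\section{Introduction}
How to reward a team when only its joint output is visible is a basic question of contract theory~\cite{Hol82}. Babaioff, Feldman, Nisan and Winter~\cite{BFNW12} gave it a computational form, which they called \emph{combinatorial agency}. There are $n$ agents, each with one task. Agent $i$ can shirk and complete his task with probability $\gamma_i$, or work at a private cost $c_i$ and complete it with probability $\delta_i>\gamma_i$. The tasks are independent. A monotone Boolean function of their outcomes, the \emph{technology}, determines whether the project succeeds. The principal sees only this last bit. She promises each agent a payment in case of success, and the agents play a Nash equilibrium.

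Three of the basic technologies in \cite{BFNW12} are AND, OR and majority. For AND, an optimal contract can be found in polynomial time~\cite{BFNW12}. For OR, the problem is NP-hard and has a fully polynomial time approximation scheme~\cite{EF12}. For majority, the structure of optimal contracts has been studied when all agents are identical~\cite{BFNW12,JP11}. For non-identical agents we know of no earlier approximation algorithm. Three features make this case different.
\begin{enumerate}
\item Efforts are complements when the team is weak and substitutes when it is strong. In general, the success probability is neither submodular nor supermodular in the set of working agents.
\item The payment to an agent is inversely proportional to the probability that the other agents are exactly tied. This probability depends on the whole team, differs between agents, and is often exponentially small. An additive estimate of it says nothing about the payment.
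\item The profit is a difference between value and payments, and the two can nearly cancel.
\end{enumerate}
We show that the third feature rules out any reasonable approximation ratio, and that it is the only obstacle. After an arbitrarily small relaxation of the value, the problem has an efficient approximation scheme.

\subsection{Our results}
We start with the formal model. Throughout, $x\approx_\epsilon y$ means $e^{-\epsilon}y\le x\le e^{\epsilon}y$, and $0<\epsilon\le 1/2$.

\begin{definition}\label{def:agency}
An instance consists of a technology on $n$ agents, a rational value $v>0$, and rationals $c_i>0$ and $0<\gamma_i<\delta_i<1$ for $i\in[n]$. Its length in bits is denoted by $L$. For $S\subseteq[n]$, let $f(S)$ be the probability that the project succeeds when exactly the agents in $S$ work. Define
\[
\pay(S)=\sum_{i\in S}\frac{c_i}{f(S)-f(S\setminus\{i\})},\qquad
u_v(S)=f(S)\,\big(v-\pay(S)\big),\qquad
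\OPT(v)=\max_{S\subseteq[n]}u_v(S).
\]
The \emph{$k$-out-of-$n$ technology}, for $1\le k\le n$, succeeds if at least $k$ tasks are completed. \emph{Majority} is the case where $n$ is odd and $k=(n+1)/2$.
\end{definition}
The $i$th term of $\pay(S)$ is the smallest promise that makes work a best response for agent $i$. Agents outside $S$ are promised nothing. So $u_v(S)$ is the profit from the cheapest contract under which $S$ is an equilibrium~\cite{BFNW12}.

Our algorithms do not look at $v$. They produce one list of contracts that serves all values.

\begin{definition}\label{def:portfolio}
An \emph{$\epsilon$-portfolio} is a family $\mathcal P$ of subsets of $[n]$ such that for every $S\subseteq[n]$ there is $S'\in\mathcal P$ with $f(S')\ge e^{-\epsilon}f(S)$ and $\pay(S')\le e^{\epsilon}\pay(S)$.
\end{definition}

\begin{fact}\label{fact:portfolio}
Let $\mathcal P$ be an $\epsilon$-portfolio, let $v>0$, and let $u^*=\max_{S\in\mathcal P}u_v(S)$.
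\begin{itemize}
\item[(a)] $u^*\ge\OPT(e^{-\epsilon}v)$.
\item[(b)] If a set $S$ that is optimal for $v$ has $\pay(S)\le(1-\mu)v$ with $\mu>0$, then $u^*\ge(1-\epsilon/\mu)\,\OPT(v)$. One can always take $\mu=f(\emptyset)$.
\end{itemize}
\end{fact}
\begin{proof}
Only the empty set has payment zero, so $\emptyset\in\mathcal P$ and $u^*>0$. If $\pay(S)\le e^{-\epsilon}v$, then the set $S'$ of Definition~\ref{def:portfolio} has $u_v(S')\ge e^{-\epsilon}f(S)(v-e^{\epsilon}\pay(S))$. Hence
\[
u^*\ge f(S)\big(e^{-\epsilon}v-\pay(S)\big).
\]
For all other $S$ the right side is negative, so the inequality holds for every $S$. This proves (a). For an optimal $S$, the right side is at least $\OPT(v)-\epsilon vf(S)$, and $vf(S)\le\OPT(v)/\mu$. Finally, $v-\pay(S)\ge u_v(S)\ge u_v(\emptyset)=f(\emptyset)v$.
\end{proof}
For the technologies in this paper, $u_v(S)$ can be computed exactly in polynomial time. So the best member of a portfolio is found by inspection.

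\subsubsection{Approximation scheme for $k$-out-of-$n$ technologies}
Our main result covers majority and every other threshold.
\begin{theorem}\label{thm:gate}
There is a deterministic algorithm that computes an $\epsilon$-portfolio for any instance with a $k$-out-of-$n$ technology in time $\poly(L)\cdot(1/\epsilon)^{O(\log^2(1/\epsilon))}$.
\end{theorem}
The degree of the polynomial depends on neither $k$ nor $\epsilon$. By Fact~\ref{fact:portfolio}(b), we get a $(1-O(\epsilon))$-approximation in the usual sense whenever the optimal contract leaves the principal a constant share of the value. For instance, this holds for majority if every $\gamma_i$ is at least $1/2$, because then $f(\emptyset)\ge1/2$.

\subsubsection{Approximation scheme for read-once threshold formulas}
Our second result concerns teams of teams. A \emph{read-once threshold formula} is a rooted tree whose leaves are the $n$ agents, each appearing once. An internal node, or \emph{gate}, has $m\ge2$ children and a threshold $k\in[m]$, and it succeeds if at least $k$ of its children do. The numbers $m$ and $k$ may vary from gate to gate. The project succeeds if the root does. This class contains recursive majority and all series-parallel networks.
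\begin{theorem}\label{thm:formula}
There is a deterministic algorithm that computes an $\epsilon$-portfolio for any instance whose technology is a read-once threshold formula in time $\poly(L)\cdot(n/\epsilon)^{O(\log^2(n/\epsilon))}$.
\end{theorem}

\subsubsection{Hardness at the exact value}
Our third result shows that the relaxation in Fact~\ref{fact:portfolio}(a) cannot be traded for a loss in profit, even a very large one.
\begin{theorem}\label{thm:hard}
Fix $0<\alpha<1$. Unless $\mathsf P=\mathsf{NP}$, no polynomial time algorithm finds, for every instance with the majority technology, a set $S$ with $u_v(S)\ge2^{-L^{1-\alpha}}\cdot\OPT(v)$. The same is true for the $2$-out-of-$n$ technology.
\end{theorem}
In particular, the fully polynomial scheme of \cite{EF12} for $k=1$ has no analogue for $k=2$. We do not know whether the dependence on $1/\epsilon$ in Theorem~\ref{thm:gate} can be made polynomial.

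\subsection*{Prior work}
Besides solving the AND technology, Babaioff \emph{et al.}~\cite{BFNW12} showed that the problem is $\#\mathsf P$-hard for technologies given by general networks. Emek and Feldman~\cite{EF12} settled the OR technology. They also gave a scheme for series-parallel networks that is nearly optimal outside a small fraction of the instances. This is the result closest to Theorem~\ref{thm:formula}. It does not apply to majority, which cannot be written as a read-once formula of AND and OR gates. Jain and Parkes~\cite{JP11} studied threshold technologies with identical agents, and described how the optimal number of working agents changes with $v$.

Later work treats $f$ as an abstract set function. D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK23} gave a fully polynomial scheme for additive $f$, and constant factor approximations for submodular and XOS functions with suitable oracles. Ezra, Feldman and Schlesinger~\cite{EFS24} ruled out an approximation scheme for general submodular functions. See \cite{FSS26} for more recent results and \cite{Fel25} for a survey. The algorithms just mentioned need agents who are not complements, which fails for majority.

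On the probabilistic side, Daskalakis and Papadimitriou~\cite{DP15} built small covers, in total variation distance, for sums of independent Bernoulli variables. De~\cite{De18} used the same limit theorems as the states of a dynamic program for stochastic knapsack. The split into large and small variance in Section~\ref{sec:gate}, and the four-part label in the proof of Claim~\ref{clm:low}, are taken from these two papers. Their guarantees are additive. The exponential change of measure is the classical method of Cram\'er~\cite{Cra38}.

\subsection*{Overview of our techniques}
\textbf{Proof overview of Theorem~\ref{thm:gate}:} Fix a set $S$ that we wish to compete with. We multiply the odds of every task by a common factor $\theta$, chosen so that the expected number of completed tasks under $S$ becomes roughly $k-1/2$. Polynomially many candidates for $\theta$ suffice. Each probability of interest now splits into two factors. The first may be exponentially small, but it is a product over the agents, so a dynamic program can track its logarithm. The second concerns the center of the tilted distribution, where limit theorems are accurate in the relative sense.

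If the tilted variance is large, a local limit theorem shows that all agents are pivotal with nearly the same tilted probability. The total payment is then, up to a common factor, nearly a linear function of the team, and we minimize it. If the variance is small, the pivot probabilities really differ. Here we use moment matching to pin down the tilted law of the whole sum. We then recover the law of the sum without agent $i$ by a deconvolution whose coefficients are at most $2$ in absolute value. This makes the payment nearly linear again, within each class of teams that share a label. One pass of the dynamic program finds the coefficients, and a second pass minimizes.

\medskip\noindent
\textbf{Proof overview of Theorem~\ref{thm:formula}:} A subformula affects the rest of the formula through two numbers only, its success probability and its internal payment. It therefore behaves like one agent with a long menu of options. We prove Theorem~\ref{thm:gate} for such menus and apply it at every gate. Because we approximate the probabilities of success and of failure both in the relative sense, the errors of different gates merely add up.

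\medskip\noindent
\textbf{Proof overview of Theorem~\ref{thm:hard}:} We build a team with a leader who is essential in practice and who needs the support of one assistant. Hiring assistants of total size $A$ costs about $A$, and it brings the leader's payment down to about $B^2/A$. The principal can afford the sum only when $A=B$.

\section{Some facts about sums of Bernoulli variables}
A \emph{Bernoulli sum} is a sum $\bY$ of finitely many independent $\{0,1\}$-valued random variables. The means of the summands are its \emph{parameters}. The mass function of a Bernoulli sum is unimodal (see \cite{Pit97}). We write $\dtv$ for total variation distance, which is half the $\ell_1$ distance between mass functions. We write $\phi$ for the standard normal density.

\subsubsection*{Limit theorems}
We use three known results.
\begin{lemma}[Local limit theorem, due to Platonov; see \cite{Pit97}]\label{lem:llt}
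There is an absolute constant $C_0$ such that every Bernoulli sum $\bY$ with mean $\mu$ and variance $\sigma^2>0$ satisfies, for all integers $j$,
\[
\Big|\Pr[\bY=j]-\frac1\sigma\,\phi\Big(\frac{j-\mu}{\sigma}\Big)\Big|\le\frac{C_0}{\sigma^2}.
\]
\end{lemma}

\begin{lemma}[Poisson approximation~\cite{BHJ92}]\label{lem:poisson}
If all parameters of a Bernoulli sum $\bY$ are at most $\tau$, then $\dtv(\bY,\Poi(\E[\bY]))\le\tau$. Also, $\dtv(\Poi(\mu),\Poi(\mu'))\le|\mu-\mu'|$ for all $\mu,\mu'\ge0$.
\end{lemma}

\begin{lemma}[Moment matching~\cite{Roo00,DP15}]\label{lem:moments}
Let $\bY$ and $\bY'$ be Bernoulli sums with parameters $r_1,\dots,r_s$ and $r'_1,\dots,r'_s$ in $[0,1/2]$. If $\sum_ir_i^t=\sum_i(r_i')^t$ for $t=1,\dots,T$, then $\dtv(\bY,\bY')\le13(T+1)^{1/4}2^{-(T+1)/2}$.
\end{lemma}

\subsubsection*{Mass near the mean}
The next lemma lets us turn additive errors into relative ones.
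\begin{lemma}\label{lem:mass}
There is an absolute constant $c_0>0$ such that the following holds. Let $\bY$ be a Bernoulli sum with mean $\mu$ and variance $\sigma^2$, and let $j$ be an integer with $|j-\mu|\le3/4$. Then
\begin{itemize}
\item[(a)] $\Pr[\bY\ge j]\ge c_0$ and $\Pr[\bY\le j]\ge c_0$;
\item[(b)] $\Pr[\bY=j]\ge1/\big(250(1+\sigma)^4\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Complementing all the summands exchanges the two tails, so in (a) we need only treat $\Pr[\bY\ge j]$. If $\bY\le j-1$, then $\bY-\mu\le-1/4$. Cantelli's inequality therefore gives
\begin{equation}\label{eq:cantelli}
\Pr[\bY\ge j]\ge\frac1{1+16\sigma^2}\ge\frac1{16(1+\sigma)^2}.
\end{equation}
This proves (a) when $\sigma\le\max\{1,100C_0\}$. For larger $\sigma$, Lemma~\ref{lem:llt} and $\phi(2)>0.05$ give $\Pr[\bY=j+t]\ge1/(25\sigma)$ for every integer $0\le t\le\sigma$. Hence $\Pr[\bY\ge j]\ge1/25$.

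For (b), the same symmetry lets us assume that $\bY$ has a mode that is at most $j$. Then the mass function is nonincreasing from $j$ onwards. Let $t=\lceil6(1+\sigma)^2\rceil\le7(1+\sigma)^2$. Since $t-3/4>6\sigma(1+\sigma)$, Chebyshev's inequality gives $\Pr[\bY\ge j+t]\le1/(36(1+\sigma)^2)$. Together with (\ref{eq:cantelli}), this yields
\[
t\cdot\Pr[\bY=j]\ge\Pr[j\le\bY<j+t]\ge\frac5{144(1+\sigma)^2},
\]
and (b) follows.
\end{proof}

\subsubsection*{Removing one summand}
Let $k$ be an integer, let $P$ be a finitely supported mass function on $\mathbb Z$, and let $0<q<1$. Define
\[
\Phi_k(P,q)=
\begin{cases}
\displaystyle\frac1{1-q}\sum_{t\ge0}\Big(-\frac q{1-q}\Big)^tP(k-1-t)&\text{if }q\le1/2,\\[3ex]
\displaystyle\frac1q\sum_{t\ge0}\Big(-\frac{1-q}q\Big)^tP(k+t)&\text{if }q>1/2.
\end{cases}
\]
\begin{lemma}\label{lem:remove}
Let $\bV$ be a Bernoulli sum, and let $P$ be the mass function of $\bV$ plus an independent Bernoulli variable of mean $q$. Then for every finitely supported mass function $P'$,
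\[
\big|\Pr[\bV=k-1]-\Phi_k(P',q)\big|\le2\|P-P'\|_1.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the mass function of $\bV$, so that $P(j)=(1-q)Q(j)+qQ(j-1)$. This can be written in two ways:
\[
Q(j)=\frac{P(j)}{1-q}-\frac q{1-q}\,Q(j-1),\qquad Q(j)=\frac{P(j+1)}q-\frac{1-q}q\,Q(j+1).
\]
Starting at $j=k-1$, iterate the first identity if $q\le1/2$ and the second otherwise. As $Q$ has finite support, we obtain $Q(k-1)=\Phi_k(P,q)$. The map $P\mapsto\Phi_k(P,q)$ is linear, and its coefficients have absolute value at most $2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gate}}\label{sec:gate}
We prove a more general statement, which is also needed for Theorem~\ref{thm:formula}.

\begin{definition}\label{def:gate}
A \emph{gate instance} consists of integers $1\le k\le m$ and $m$ nonempty finite \emph{menus}. Each menu is a list of \emph{options} $(p,w)$, where $0<p<1$ and $w\ge0$ are rational. A \emph{selection} $a$ picks one option $(p_i,w_i)$ from each menu $i$. Let $\bX$ be the Bernoulli sum with parameters $p_1,\dots,p_m$, and let $\bX_{-i}$ be this sum without its $i$th summand. Define
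\[
f(a)=\Pr[\bX\ge k],\quad\bar f(a)=1-f(a),\quad\pi_i(a)=\Pr[\bX_{-i}=k-1],\quad\pay(a)=\sum_{i=1}^m\frac{w_i}{\pi_i(a)}.
\]
\end{definition}

\begin{proposition}\label{prop:gate}
Given a gate instance of length $L$, one can compute, in time $\poly(L)\cdot(1/\epsilon)^{O(\log^2(1/\epsilon))}$, a family of selections with the following property. For every selection $a$, some member $a'$ satisfies
\[
f(a')\approx_\epsilon f(a),\qquad\bar f(a')\approx_\epsilon\bar f(a),\qquad\pay(a')\le e^\epsilon\pay(a).
\]
\end{proposition}

\begin{proofof}{Theorem~\ref{thm:gate}}
Give agent $i$ the menu with the two options $(\gamma_i,0)$ and $(\delta_i,c_i/(\delta_i-\gamma_i))$. Selections $a$ then correspond to sets $S$ of working agents. We have
\begin{equation}\label{eq:pivot}
f(a)=\Pr[\bX_{-i}\ge k]+p_i\,\pi_i(a),
\end{equation}
so $f(S)-f(S\setminus\{i\})=(\delta_i-\gamma_i)\pi_i(a)$ for $i\in S$. Thus $f(a)=f(S)$ and $\pay(a)=\pay(S)$, and the family of Proposition~\ref{prop:gate} is an $\epsilon$-portfolio.
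\end{proofof}

We turn to Proposition~\ref{prop:gate}, beginning with the change of measure. Fix $\theta>0$. To an option $(p,w)$ we attach the numbers
\[
z=1-p+\theta p\qquad\text{and}\qquad q=\theta p/z.
\]
For a selection $a$, let $\bY$ be the Bernoulli sum with parameters $q_1,\dots,q_m$, and put
\[
Z(a)=\prod_{i=1}^mz_i,\qquad H(a)=\sum_{i=1}^m\frac{w_iz_i}{\Pr[\bY_{-i}=k-1]}.
\]
For $0<\rho\le1$, define the two discounted tails
\[
U_\rho(a)=\sum_{t\ge0}\rho^t\Pr[\bY=k+t],\qquad D_\rho(a)=\sum_{t\ge0}\rho^t\Pr[\bY=k-1-t].
\]
Since $p=zq/\theta$ and $1-p=z(1-q)$, we have $\Pr[\bX=j]=Z(a)\,\theta^{-j}\Pr[\bY=j]$. The same identity holds for $\bX_{-i}$ and $\bY_{-i}$, with $Z(a)/z_i$ in place of $Z(a)$. Consequently
\begin{align}
\pay(a)&=\theta^{k-1}H(a)/Z(a),\label{eq:pay}\\
f(a)&=Z(a)\,\theta^{-k}\,U_{1/\theta}(a)&&\text{if }\theta\ge1,\label{eq:up}\\
\bar f(a)&=Z(a)\,\theta^{-(k-1)}D_\theta(a)&&\text{if }\theta<1.\label{eq:down}
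\end{align}
We say that $\theta$ \emph{centers} $a$ if $k-3/4\le\E[\bY]\le k-1/4$.

\begin{claim}\label{clm:grid}
Let $\Theta=\{(1+1/m)^j:j\in\mathbb Z,\ |j|\le m(L+\lceil\log_2(4m)\rceil)\}$. Every selection is centered by some $\theta\in\Theta$.
\end{claim}
\begin{proof}
Every option has $p\ge2^{-L}$ and $1-p\ge2^{-L}$. The smallest element of $\Theta$ is at most $2^{-L}/(4m)$. There every $q_i$ is at most $1/(4m)$, so $\E[\bY]\le1/4\le k-3/4$. Symmetrically, $\E[\bY]\ge m-1/4\ge k-1/4$ at the largest element. The derivative of $\E[\bY]$ with respect to $\ln\theta$ is $\sum_iq_i(1-q_i)\in[0,m/4]$. So $\E[\bY]$ increases by at most $1/4$ from one element of $\Theta$ to the next, and it cannot skip the required interval.
\end{proof}

For a given $\theta$, we call $a'$ a \emph{$\kappa$-match} for $a$ if
\begin{itemize}
\item[(M1)] $Z(a')\approx_\kappa Z(a)$;
\item[(M2)] $U_\rho(a')\approx_\kappa U_\rho(a)$ and $D_\rho(a')\approx_\kappa D_\rho(a)$ for all $0<\rho\le1$;
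\item[(M3)] $H(a')\le e^\kappa H(a)$.
\end{itemize}
From now on, $\eta$ is the reciprocal of an integer and is smaller than a suitable absolute constant. All constants hidden in $O(\cdot)$ are absolute. The two claims below find matches in the two ranges of the variance.

\begin{claim}\label{clm:high}
Given $\theta\in\Theta$ and $\eta$, the algorithm \textsf{Match-Large} outputs a family of selections in time $\poly(L/\eta)$. The family contains an $O(\eta)$-match for every selection that is centered by $\theta$ and has $\Var(\bY)\ge\eta^{-4}$.
\end{claim}

\begin{claim}\label{clm:low}
Given $\theta\in\Theta$ and $\eta$, the algorithm \textsf{Match-Small} outputs a family of selections in time $\poly(L)\cdot(1/\eta)^{O(\log^2(1/\eta))}$. The family contains an $O(\eta)$-match for every selection that is centered by $\theta$ and has $\Var(\bY)<\eta^{-4}$.
\end{claim}

We first deduce the proposition from the claims.

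\begin{proofof}{Proposition~\ref{prop:gate}}
Run both algorithms for every $\theta\in\Theta$, and output all the selections they find. Given $a$, choose $\theta\in\Theta$ that centers it, and let $a'$ be an $O(\eta)$-match for $a$ in the output. By (\ref{eq:pay}), (M1) and (M3), we have $\pay(a')\le e^{O(\eta)}\pay(a)$.

Suppose $\theta\ge1$. By (\ref{eq:up}), (M1) and (M2), we have $f(a')\approx_{O(\eta)}f(a)$. In particular $|\bar f(a')-\bar f(a)|=O(\eta)$. Since $q_i\ge p_i$ for all $i$, Lemma~\ref{lem:mass}(a) gives $\bar f(a)\ge\Pr[\bY\le k-1]\ge c_0$. Hence $\bar f(a')\approx_{O(\eta)}\bar f(a)$ as well.

If $\theta<1$, we argue in the same way from (\ref{eq:down}) and the bound $f(a)\ge\Pr[\bY\ge k]\ge c_0$. It remains to take $1/\eta=\lceil C/\epsilon\rceil$ for a large absolute constant $C$.
\end{proofof}

Both algorithms give each option a \emph{label}, which is a vector of integers, and a rational \emph{price}. The label and the price of a selection are the sums over its options. The routine \textsf{Cheapest} of Appendix~\ref{app:dp} finds a selection of least price for each label.

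One coordinate of the label is common to both algorithms. It is the integer $\zeta$ with
\[
(1+\eta/m)^\zeta\le z<(1+\eta/m)^{\zeta+1}.
\]
Since $z$ lies between $1$ and $\theta$, we have $|\zeta|\le\poly(L/\eta)$. If two selections have the same sum of $\zeta$, their values of $Z$ differ by a factor of at most $(1+\eta/m)^m\le e^\eta$. So equal labels will always imply (M1).

\begin{proofof}{Claim~\ref{clm:high}}
The algorithm \textsf{Match-Large} is the following.
\begin{enumerate}
\item Give each option the label $(\zeta,\lfloor mq\rfloor,\lfloor mq(1-q)\rfloor)$ and the price $wz$.
\item For every label attained by a selection, output a selection of least price with that label.
\end{enumerate}
All partial sums of labels lie in a box with $\poly(L/\eta)$ integer points. This gives the running time.

Let $a$ be centered, with $\sigma^2=\Var(\bY)\ge\eta^{-4}$. Let $a'$ be the output selection with the same label, and mark its quantities with primes. The rounding errors in each of the last two coordinates add up to less than $m$. So the means of $\bY$ and $\bY'$ differ by at most $1$, and so do their variances.

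Let $\bV$ be any of the sums $\bY$, $\bY'$, $\bY_{-i}$, $\bY'_{-i}$. Then $|\E[\bV]-k|\le3$ and $|\Var(\bV)-\sigma^2|\le2$. The partial derivatives of $s^{-1}\phi((j-\mu)/s)$ with respect to $\mu$ and $s$ are $O(s^{-2})$, uniformly in $j$ and $\mu$. Hence Lemma~\ref{lem:llt} gives an absolute constant $C_1$ with
\begin{equation}\label{eq:local}
\Big|\Pr[\bV=j]-\frac1\sigma\,\phi\Big(\frac{j-k}\sigma\Big)\Big|\le\frac{C_1}{\sigma^2}\qquad\text{for all }j\in\mathbb Z.
\end{equation}
Taking $j=k-1$ shows that every denominator in $H(a)$ and in $H(a')$ is $\approx_{O(\eta)}\phi(0)/\sigma$. By the choice of $a'$, we have $\sum_iw'_iz'_i\le\sum_iw_iz_i$. This proves (M3).

For (M2), fix $\rho$, and let $N=\lceil\sigma\rceil$, $K=1/\eta$ and $G=\sum_{0\le t<N}\rho^t$. We have $\phi(x)>0.23$ for $|x|\le1.01$. So the first $N$ terms of $U_\rho(a)$ and (\ref{eq:local}) give
\[
U_\rho(a)\ge\frac G{5\sigma}.
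\]
We split the difference $U_\rho(a)-U_\rho(a')$ at $t=KN$. Since $\sum_{t<KN}\rho^t\le KG$, the terms with $t<KN$ contribute at most $2C_1KG/\sigma^2$ in absolute value, by (\ref{eq:local}). For $t\ge KN$ we have $\rho^t\le\rho^N\le G/\sigma$. Also, Chebyshev's inequality gives
\[
\Pr[\bV\ge k+KN]\le\frac{\sigma^2+2}{(K\sigma-3)^2}\le\frac2{K^2}.
\]
So these terms contribute at most $2G/(\sigma K^2)$. Using $\sigma\ge\eta^{-2}$, we conclude that
\[
\frac{|U_\rho(a)-U_\rho(a')|}{U_\rho(a)}\le\frac{10C_1K}\sigma+\frac{10}{K^2}=O(\eta).
\]
The same estimates hold for $D_\rho$, with the points $k-1-t$ in place of $k+t$.
\end{proofof}

\begin{proofof}{Claim~\ref{clm:low}}
Set
\[
\beta=\frac{\eta^8}{4000},\qquad\tau=\eta\beta,\qquad M=\frac2{\eta^4\tau},\qquad R=\frac M\tau.
\]
Let $T=O(\log(1/\eta))$ be the least positive integer with $13(T+1)^{1/4}2^{-(T+1)/2}\le\tau$. For an option, let $r=\min\{q,1-q\}$. We divide the options into four types:
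\[
\text{type 1: }q\le\tau,\qquad\text{type 2: }\tau<q\le\tfrac12,\qquad\text{type 3: }\tfrac12<q<1-\tau,\qquad\text{type 4: }q\ge1-\tau.
\]
The label of an option consists of $\zeta$ and four blocks, one for each type. The block of its own type is
\[
\big(1,\lfloor mr/\tau\rfloor\big)\quad\text{for types 1 and 4},\qquad
\big(1,\lfloor Rr\rfloor,\lfloor Rr\rfloor^2,\dots,\lfloor Rr\rfloor^T\big)\quad\text{for types 2 and 3},
\]
and the other three blocks are zero. In the label of a selection, the first entry of each block counts the options of that type. We call the label \emph{small} if the counts for types 2 and 3 are both at most $M$.

The algorithm \textsf{Match-Small} does the following for every small label $s$ that is attained by a selection.
\begin{enumerate}
\item Find any selection $a^\circ$ with label $s$, and compute the mass function $P^\circ$ of its tilted sum $\bY^\circ$.
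\item For each option, compute $\omega=\Phi_k(P^\circ,q)$. Call the option \emph{allowed} if $\omega\ge\beta/2$, and in that case give it the price $wz/\omega$.
\item Among the selections with label $s$ that use only allowed options, output one of least price, if there is any.
\end{enumerate}
For a selection with a small label, the entries of blocks 1 and 4 lie in $[0,m^2]$. In blocks 2 and 3, the entry with exponent $t\in\{0,\dots,T\}$ lies in $[0,MR^t]$. These entries are sums of nonnegative terms, so the bounds also hold for all partial sums. Steps 1 and 3 can therefore be carried out by \textsf{Cheapest} on a box of size
\[
\poly(L/\eta)\cdot\prod_{t=0}^T(MR^t+1)^2=\poly(L)\cdot(1/\eta)^{O(\log^2(1/\eta))}.
\]
The number of labels $s$ has the same bound, and the running time follows.

Next we show that any two selections with the same small label have tilted mass functions $P$ and $P'$ with
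\begin{equation}\label{eq:close}
\|P-P'\|_1\le24\tau.
\end{equation}
Fix a type. For each of the two selections, consider the Bernoulli sum whose parameters are the numbers $r$ of its options of that type. We check that these two sums are within $3\tau$ in total variation distance.

\smallskip\noindent\textbf{Types 1 and 4:} The label records each $r$ up to an error in $[0,\tau/m)$, so the two means differ by at most $\tau$. All parameters are at most $\tau$. Three applications of Lemma~\ref{lem:poisson} give the bound $3\tau$.

\smallskip\noindent\textbf{Types 2 and 3:} Replace each $r$ by $\lfloor Rr\rfloor/R$. This moves each sum by at most $M/R=\tau$ in total variation distance. The two rounded lists have the same length and the same first $T$ power sums. By Lemma~\ref{lem:moments}, the rounded sums are within $\tau$ of each other, and the total is again $3\tau$.

\smallskip
For types 1 and 2, the sum just considered is the contribution of that type to $\bY$. For types 3 and 4, the contribution is distributed as the count minus that sum, and the counts agree. The four contributions are independent. So the total variation distance between the two tilted sums is at most $12\tau$, which is (\ref{eq:close}).

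Now let $a$ be centered, with $\Var(\bY)<\eta^{-4}$. Each option of type 2 or 3 adds at least $\tau/2$ to the variance, so the label $s$ of $a$ is small. Both $k-1$ and $k$ are within $3/4$ of $\E[\bY]$. Moreover $k-7/4\le\E[\bY_{-i}]\le k-1/4$, so $k-1$ is within $3/4$ of $\E[\bY_{-i}]$. All these sums have standard deviation less than $\eta^{-2}$. Lemma~\ref{lem:mass}(b) gives
\begin{equation}\label{eq:beta}
\Pr[\bY=k]\ge\beta,\qquad\Pr[\bY=k-1]\ge\beta,\qquad\Pr[\bY_{-i}=k-1]\ge\beta\quad\text{for all }i.
\end{equation}
Consider the iteration for the label $s$. By Lemma~\ref{lem:remove} and (\ref{eq:close}), every selection $a''$ with label $s$ satisfies
\begin{equation}\label{eq:omega}
\big|\Pr[\bY''_{-i}=k-1]-\omega''_i\big|\le48\tau=48\eta\beta\qquad\text{for all }i,
\end{equation}
where $\bY''$ is its tilted sum and $\omega_i''$ is the number computed in Step 2 for its $i$th option. By (\ref{eq:beta}) and (\ref{eq:omega}), all options of $a$ are allowed. So Step 3 outputs a selection $a'$ with label $s$ whose price is at most that of $a$.

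For an allowed option, the error in (\ref{eq:omega}) is at most $96\eta\,\omega_i''$. Hence, for each of $a$ and $a'$, the value of $H$ is $\approx_{O(\eta)}$ the price. This proves (M3). Finally, (\ref{eq:beta}) shows that $U_\rho(a)\ge\beta$ and $D_\rho(a)\ge\beta$. By (\ref{eq:close}), passing from $a$ to $a'$ changes each of them by at most $24\eta\beta$. This proves (M2).
\end{proofof}

\section{Proof of Theorem~\ref{thm:formula}}
For a node $g$ of the formula, let $N_g$ be the set of agents below it. For $S\subseteq N_g$, define $f_g(S)$ and $\pay_g(S)$ as in Definition~\ref{def:agency}, with the subformula at $g$ as the technology. Let $\bar f_g=1-f_g$.

Suppose $g$ has children $h_1,\dots,h_m$ and threshold $k$. Write $S_j=S\cap N_{h_j}$, and let $a(S)$ be the selection with options $(f_{h_j}(S_j),\pay_{h_j}(S_j))$ for $j\in[m]$. The children depend on disjoint sets of agents, so they succeed independently. For $i\in S_j$, equation (\ref{eq:pivot}) gives
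\[
f_g(S)-f_g(S\setminus\{i\})=\pi_j(a(S))\cdot\big(f_{h_j}(S_j)-f_{h_j}(S_j\setminus\{i\})\big).
\]
It follows that
\begin{equation}\label{eq:chain}
f_g(S)=f(a(S))\qquad\text{and}\qquad\pay_g(S)=\pay(a(S)).
\end{equation}

Let $\epsilon'=\epsilon/(2n)$, and let $\epsilon_g$ be $2\epsilon'$ times the number of gates in the subformula at $g$. Working up from the leaves, we build families $\mathcal L_g$ of subsets of $N_g$ with the following invariant: for every $S\subseteq N_g$ there is $S'\in\mathcal L_g$ with
\begin{equation}\label{eq:invariant}
f_g(S')\approx_{\epsilon_g}f_g(S),\qquad\bar f_g(S')\approx_{\epsilon_g}\bar f_g(S),\qquad\pay_g(S')\le e^{\epsilon_g}\pay_g(S).
\end{equation}
At a leaf, $\mathcal L_g$ consists of both subsets. At a gate $g$, we proceed as follows.
\begin{enumerate}
\item Form the gate instance whose $j$th menu lists $(f_{h_j}(S),\pay_{h_j}(S))$ for $S\in\mathcal L_{h_j}$.
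\item Apply Proposition~\ref{prop:gate} with error $\epsilon'$. Turn each output selection into a subset of $N_g$ by taking the union of its $m$ sets.
\item Group these subsets by the pair $(\lfloor\log_{1+\epsilon'}f_g\rfloor,\lfloor\log_{1+\epsilon'}\bar f_g\rfloor)$. Keep one subset with least $\pay_g$ from each group, and call the resulting family $\mathcal L_g$.
\end{enumerate}

We first bound the running time. Every outcome of the tasks has probability at least $2^{-L}$, and no subformula is constant. So $f_g$ and $\bar f_g$ lie in $[2^{-L},1]$, and $|\mathcal L_g|=O(L/\epsilon')^2$. The menus contain the exact values of $f_{h_j}$ and $\pay_{h_j}$ at actual sets. By Definition~\ref{def:agency}, these are rationals with $\poly(L)$ bits, regardless of the depth of the node. Each gate instance thus has length $\poly(L/\epsilon)$. There are fewer than $n$ gates, so the total time is $\poly(L)\cdot(n/\epsilon)^{O(\log^2(n/\epsilon))}$.

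To verify the invariant, let $S\subseteq N_g$ and $E=\sum_j\epsilon_{h_j}$. Replace each $S_j$ by the member of $\mathcal L_{h_j}$ given by (\ref{eq:invariant}), and let $\tilde S$ be the union of these members. Each of $f(a(S))$ and $\bar f(a(S))$ is a sum of products with exactly one factor, $f_{h_j}$ or $\bar f_{h_j}$, from each child. Hence
\[
f_g(\tilde S)\approx_Ef_g(S)\qquad\text{and}\qquad\bar f_g(\tilde S)\approx_E\bar f_g(S).
\]
The probability $\pi_j$ is a sum of the same kind over the children other than $h_j$. So $\pi_j(a(\tilde S))\ge e^{-(E-\epsilon_{h_j})}\pi_j(a(S))$. The payment of child $h_j$ grows by a factor of at most $e^{\epsilon_{h_j}}$. By (\ref{eq:chain}), we get $\pay_g(\tilde S)\le e^E\pay_g(S)$.

The selection $a(\tilde S)$ is available in Step 1. Step 2 adds at most $\epsilon'$ to each of the three errors, and so does Step 3. Since $E+2\epsilon'=\epsilon_g$, this proves (\ref{eq:invariant}). At the root we have $\epsilon_g\le\epsilon$, so its family is an $\epsilon$-portfolio.\qed

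\section{Proof of Theorem~\ref{thm:hard}}
We reduce from \textsc{Partition}~\cite{GJ79}. We are given positive integers $b_1,\dots,b_N$ with $N\ge2$ and sum $2B$, where $B$ is an integer. The question is whether some subset has sum $B$. Let $t\ge1$ be an integer to be chosen later, and set
\[
n=2N-1,\qquad k=N,\qquad\lambda=\frac{2^{-t}}{200\,nB^3},\qquad v=2B+\frac1{4B}.
\]
The technology is majority, and there are three kinds of agents. The cost of an agent is $c=w(\delta-\gamma)$, with $\gamma$, $\delta$ and $w$ as in the table.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Agent & $\gamma$ & $\delta$ & $w$\\
\hline
the leader, numbered $0$ & $\lambda^3$ & $1-\lambda^3$ & $\lambda B^2$\\
assistant $i$, for $i\in[N]$ & $\lambda^3$ & $\lambda b_i$ & $b_i$\\
each of $N-2$ fillers & $1-2\lambda^3$ & $1-\lambda^3$ & $2v$\\
\hline
\end{tabular}
\end{center}
By (\ref{eq:pivot}), $\pay(S)=\sum_{i\in S}w_i/\pi_i$, where $\pi_i$ is the probability that exactly $k-1$ agents other than $i$ complete their tasks.

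We compare with an \emph{ideal process}, in which the probability $\lambda^3$ is replaced by $0$, and the probabilities $1-\lambda^3$ and $1-2\lambda^3$ are replaced by $1$. This changes the probability of any event by at most
\begin{equation}\label{eq:ideal}
2n\lambda^3\le\lambda^2B^2\le\lambda B.
\end{equation}
In the ideal process all fillers complete their tasks. So the project succeeds exactly when at least two of the remaining agents complete theirs.

For a set $S$, let $A$ be the sum of $b_i$ over the assistants in $S$. If $S$ contains a filler, then $\pay(S)\ge2v$ and $u_v(S)<0$. For sets without fillers there are three cases.

\medskip\noindent\textbf{Case 1: the leader is not in $S$.} In the ideal process, success requires two assistants, and this has probability at most $(2\lambda B)^2/2$. By (\ref{eq:ideal}), $f(S)\le3\lambda^2B^2$. As $v\le3B$, we get $u_v(S)\le9\lambda^2B^3$.

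\medskip\noindent\textbf{Case 2: the leader is in $S$ and $A\ne B$.} In the ideal process, the leader is pivotal when exactly one assistant completes his task. Hence $\pi_0\le\lambda(A+\xi)$, where $\xi=2n\lambda^2\le1/(100B)$. Using $\pi_i\le1$ for the assistants, we get
\[
\pay(S)\ge\frac{B^2}{A+\xi}+A=2B+\frac{(A+\xi-B)^2}{A+\xi}-\xi\ge2B+\frac{0.99^2}{3B}-\frac1{100B}>v.
\]
So $u_v(S)<0$.

\medskip\noindent\textbf{Case 3: the leader is in $S$ and $A=B$.} In the ideal process, exactly one assistant completes his task with probability at least $\lambda B(1-\lambda B)$. On this event the leader is pivotal and the project succeeds. An assistant is pivotal in the ideal process when no other assistant completes his task, which has probability at least $1-\lambda B$. By (\ref{eq:ideal}),
\[
\pi_0\ge\lambda B(1-2\lambda B),\qquad f(S)\ge\lambda B(1-2\lambda B)\ge\frac{\lambda B}2,\qquad\pi_i\ge1-2\lambda B\quad\text{for }i\in[N].
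\]
Therefore
\[
\pay(S)\le\frac{2B}{1-2\lambda B}\le2B+8\lambda B^2\le2B+\frac1{8B},\qquad\text{and so}\qquad u_v(S)\ge\frac{\lambda B}2\cdot\frac1{8B}=\frac\lambda{16}.
\]

\medskip
Suppose that a partition exists. Then $\OPT(v)\ge\lambda/16$ by Case 3, and the choice of $\lambda$ gives $2^{-t}\,\OPT(v)>9\lambda^2B^3$. So every set with $u_v(S)\ge2^{-t}\,\OPT(v)$ falls under Case 3, and its assistants solve the \textsc{Partition} instance.

If $t\ge\log_2(nB)$, then the instance has length $L\le Cnt$ for an absolute constant $C$. Choose $t=\lceil(Cn)^{1/\alpha}+\log_2(nB)\rceil$. The reduction then takes polynomial time, and $L^{1-\alpha}\le Cn\,t^{1-\alpha}\le t$. An algorithm as in the theorem would thus decide \textsc{Partition}: run it, and test whether its output has $A=B$.

For the $2$-out-of-$n$ technology, delete the fillers and take $n=N+1$ and $k=2$. The ideal process and all the estimates are unchanged.\qed

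\appendix

\section{Dynamic program for labeled menus}\label{app:dp}
For completeness, we state the routine used in Section~\ref{sec:gate}. It is the textbook dynamic program for multiple-choice knapsack.

\begin{lemma}\label{lem:dp}
Suppose we are given $m$ menus whose options carry labels in $\mathbb Z^d$ and rational prices, and a finite box $\mathcal B\subseteq\mathbb Z^d$ containing $0$. Call a selection \emph{confined} if, for every $j\le m$, the labels of its first $j$ options sum to a point of $\mathcal B$. There is an algorithm \textsf{Cheapest} that, for every $s\in\mathcal B$, finds a confined selection of least price with label $s$, or reports that there is none. Its running time is polynomial in $|\mathcal B|$ and the input length.
\end{lemma}
\begin{proof}
Let $V_j(s)$ be the least price of a confined choice from the first $j$ menus whose labels sum to $s$. Set $V_j(s)=\infty$ if there is no such choice, and in particular if $s\notin\mathcal B$. Then $V_0(0)=0$, and $V_0(s)=\infty$ for $s\ne0$. For $j\ge1$ and $s\in\mathcal B$,
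\[
V_j(s)=\min_{o\text{ in menu }j}\big\{V_{j-1}(s-\mathrm{label}(o))+\mathrm{price}(o)\big\}.
\]
The table has $(m+1)|\mathcal B|$ entries, and each finite entry is a sum of at most $m$ input prices. Storing a minimizing option for each entry lets us recover the selections.
\end{proof}

\end{document}
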